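\documentclass[a4paper,10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\prob}[1]{\mathbb P\left[#1\right]}
\newcommand{\ee}[1]{\mathbb E\left[#1\right]}
\newcommand{\ind}[1]{\mathbf 1\left[#1\right]}
\newcommand{\MM}{\mathrm{MM}}
\newcommand{\Explore}{\textsc{Explore}}
\newcommand{\DYes}{\mathcal D^{\mathrm{YES}}}
\newcommand{\DNo}{\mathcal D^{\mathrm{NO}}}

\title{Maximum Matching Size from Uniform Edge Samples:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Why is it possible to estimate the maximum matching size of a graph from random edges while remembering almost none of them, and why must almost as many edges be drawn as the graph has? Kapralov, Mitrovi\'c, Norouzi-Fard and Tardos proved that, for a graph with $n$ vertices and $m$ edges, $m$ iid edge samples and $O(\log^2 n)$ bits give a constant factor approximation, and that $m^{1-o(1)}$ samples are necessary. We give short, self-contained proofs of both statements.

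Our algorithm is a recursive exploration with a single rule: a call halts once its recursive calls have read as many samples as it has read itself. The estimate is the average length of an exploration. There are no levels or tuning parameters, and the analysis needs only first moments and the ballot theorem. Our lower bound replaces high girth constructions with disjoint stars, whose sizes are chosen as in the lower bound of Raskhodnikova, Ron, Shpilka and Smith for counting distinct elements.
\end{abstract}

\section{Introduction}

An algorithm that sees the edges of a large graph one at a time, and can store only a few of them, cannot hope to hold a large matching. If the edges arrive at random, it may still be able to tell how large such a matching is. Kapralov, Khanna and Sudan~\cite{KKS14} obtained a polylogarithmic approximation in polylogarithmic space. For iid edge samples, Kapralov, Mitrovi\'c, Norouzi-Fard and Tardos~\cite{KMNT20} improved the approximation to a constant and showed that their number of samples is nearly optimal. Their algorithm requires control of sampling errors over logarithmically many levels of peeling, and their lower bound relies on lifts by Ramanujan graphs. This paper addresses the following question:

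\begin{center}
\fbox{\parbox{0.88\textwidth}{\centering Can the sample complexity of estimating matching size in small space\\ be determined by a short and elementary argument?}}
\end{center}

We show that it can. We reprove the main theorem of~\cite{KMNT20} in the following explicit form, where $\MM(G)$ is the maximum matching size of $G$.

\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}
\item[(a)] Let $G$ have $n$ vertices and $m\ge1$ edges. Algorithm~\ref{alg:estimate} reads $m$ iid edge samples of $G$ and uses $O(\log^2 n)$ bits of memory. With probability at least $4/5$, its output lies between $\MM(G)/160$ and $120\,\MM(G)$.
\item[(b)] For every $C\ge1$ there are a constant $\gamma>0$ and a function $\epsilon(m)=O_C((\log m)^{-1/3})$ such that the following holds for all sufficiently large $m$ and all $n$ with $m\le\gamma n^2$. Every algorithm that takes at most $m^{1-\epsilon(m)}$ iid edge samples has, on some graph with $n$ vertices and $m$ edges, probability at most $1/2+1/m$ of returning a $C$-approximation to the maximum matching size. This holds even for randomized algorithms that know $n$ and $m$ and have unbounded memory.
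\end{enumerate}
\end{theorem}

Part~(a) is proved in Sections~\ref{sec:complexity} and~\ref{sec:correctness}, and part~(b) in Section~\ref{sec:lower}. Part~(b) covers the whole range from $m=n^{1+o(1)}$ to $m=\Omega(n^2)$ claimed in~\cite{KMNT20}, as well as sparser graphs. We use no result of~\cite{KMNT20}. We do not treat that paper's further results on local computation and random permutation streams.

\paragraph{Our techniques: a stopping rule in place of peeling.}
Earlier algorithms assign each vertex a level by a sequence of tests, and then prove that the cost of the tests is proportional to the weight that the level represents. We take the cost itself to be the weight. A vertex recursively explores each neighbor that it sees in the stream, and it halts when half of its samples have gone to these recursive calls. The halting time is then a hitting time of a random walk. The bound on the recursion depth and both sides of the approximation guarantee follow from this rule in a few lines each.

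\paragraph{Our techniques: stars in place of lifts.}
The lower bound of~\cite{KMNT20} builds two graphs whose depth-$k$ neighborhoods are isomorphic but whose matching sizes are far apart. Less is needed. The matching size of a union of disjoint stars is the number of stars, while $k$ samples from it depend only on the first $k$ power sums of the star sizes. The coefficients of one polynomial give two such unions with equal power sums and very different numbers of stars.

\subsection{Related Work}

Recursive vertex tests on fresh samples go back to~\cite{KKS14}. They resemble the local simulations of greedy matching in~\cite{NO08,YYI09}. From~\cite{KMNT20} we keep the ideas of stopping a test early to bound its cost, and of weighting an edge by the endpoint that stops first.

The closest later work is by Farhadi, Hajiaghayi and Monemizadeh~\cite{FHM26}, who obtain a constant factor approximation in the harder model of random order streams. Along the way they give a simpler iid analysis of a variant of the peeling algorithm. Several features of our proof already appear there. They work with expected edge weights, split vertices according to whether they survive with probability above $1/2$, and estimate by counting completed explorations. They also use the fact that a neighbor surviving all lower levels stops its parent. Their procedure still has levels and thresholds, and its analysis sums variance bounds across the levels. Our contribution to the upper bound is the rule of Algorithm~\ref{alg:explore}, which removes both, together with its analysis as a random walk.

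The inequality that we use for this walk is a classical form of the ballot theorem; see Tak\'acs~\cite{Tak67}. Our proof of it follows Garsia's proof of the maximal ergodic theorem~\cite{Gar65}.

The moment matching in our lower bound is due to Raskhodnikova, Ron, Shpilka and Smith~\cite{RRSS09}, who used it for support size and distinct elements. Lemma~\ref{lem:moments} is a version of their construction. We only observe that it applies to matchings through stars, and we include a direct proof. The use of many randomly labeled gadgets next to a small dense graph follows~\cite{KMNT20}.

\section{Preliminaries}

\paragraph{Graphs and samples}
Graphs $G=(V,E)$ are simple and undirected, with $V=\{1,\dots,n\}$ and $|E|=m\ge1$. The set of neighbors of $v$ is $N(v)$. A \emph{sample} is a uniformly random edge, independent of all other samples. As in~\cite{KMNT20}, the algorithm is given $m$; ours uses it only to decide when to stop reading. A \emph{$C$-approximation} is a number between $\MM(G)/C$ and $C\cdot\MM(G)$.

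\paragraph{Matchings and vertex covers}
Every vertex cover has at least $\MM(G)$ vertices. The endpoints of a maximum matching form a vertex cover with $2\,\MM(G)$ vertices. For nonnegative edge weights $x$, we write $x(v)=\sum_{u\in N(v)}x_{uv}$ for the \emph{load} of $v$, and $|x|=\sum_{e\in E}x_e=\frac12\sum_v x(v)$ for the total weight.

\section{Our Algorithm and Technical Overview}

The procedure $\Explore(v)$ returns nothing. All that matters is how long it runs. A call earns one unit of credit for each of its \emph{own samples}, meaning those that it reads on line~\ref{line:own}. It pays one unit for each sample read inside its recursive calls, at any depth.

\begin{algorithm}[H]
\caption{Exploration from a vertex.}\label{alg:explore}
\begin{algorithmic}[1]
\Procedure{Explore}{$v$}
\State $c\gets0$ \Comment{The credit of this call}
\Loop
  \State $e\gets$ next sample; \ $c\gets c+1$ \label{line:own}
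  \If{$e=\{v,u\}$ for some $u$}
    \State run $\Explore(u)$, subtracting $1$ from $c$ for every sample read during that run
    \State as soon as $c=0$, abort that run and \textbf{halt}
  \EndIf
\EndLoop
\EndProcedure
\end{algorithmic}
\end{algorithm}

Concretely, the state is a stack of pairs (vertex, credit), which starts as $(v,0)$. On each sample, the top credit goes up by one and every other credit goes down by one. If some credit is now zero, the lowest such entry is removed together with everything above it. Otherwise, if the sample joins the top vertex to a vertex $u$, then $(u,0)$ is pushed. The run ends when the stack is empty.

\begin{algorithm}[H]
\caption{Estimating $\MM(G)$. Each iteration of the loop is a \emph{round}.}\label{alg:estimate}
\begin{algorithmic}[1]
\State $R\gets0$
\While{fewer than $m$ samples have been read}
  \State $R\gets R+1$; \ $\{u,v\}\gets$ next sample
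  \State start $\Explore(u)$ and $\Explore(v)$ on two separate stacks
  \Repeat
    \State give one fresh sample to each of the two runs \Comment{Stop at once after the $m$-th sample}
  \Until{at least one of them has halted}
\EndWhile
\State \Return $m/R$
\end{algorithmic}
\end{algorithm}

\paragraph{Lifetimes and edge weights.}
The \emph{lifetime} $L_v\in\{1,2,\dots,\infty\}$ is the total number of samples that $\Explore(v)$ reads on an infinite stream, if it is never aborted from outside. We use a separate stream for each vertex, so the lifetimes are independent. Define the deterministic weights
\begin{equation}\label{eq:x}
x_{uv}=\frac1m\,\ee{\min(L_u,L_v,m)},\qquad \{u,v\}\in E.
\end{equation}
A round on the edge $\{u,v\}$ takes about $2\min(L_u,L_v)$ samples. Hence $m/R$, the average length of a round, estimates $|x|$ up to a constant factor. It remains to compare $|x|$ with $\MM(G)$.

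\paragraph{Why loads are bounded.}
If the $i$-th own sample of $v$ leads to a neighbor whose run lasts for at least $i$ samples, then $v$ halts. This can happen only once. On the other hand, the expected number of times it happens is at least half the load of $v$.

\paragraph{Why a vertex that halts has a large load.}
For $v$ to halt, its recursive calls must catch up with its own samples at some time. Markov's inequality bounds the probability of this at any one time, but a union bound over time scales would lose a factor of $\log n$. The next lemma gives the same bound for all times at once. It takes the place of the Oversampling Lemma of~\cite{KMNT20}, and its short proof is in Appendix~\ref{app:ballot}.

\begin{lemma}[Ballot inequality]\label{lem:ballot}
Let $X_1,X_2,\dots$ be iid with values in $\{0,1,2,\dots,\infty\}$. For every integer $t\ge1$,
\[
\prob{X_1+\dots+X_i\ge i\text{ for some }1\le i\le t}\le\ee{\min(X_1,t)}.
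\]
\end{lemma}

\section{Space and Sample Complexity of Algorithm~\ref{alg:estimate}}\label{sec:complexity}

The algorithm reads exactly $m$ samples. We first bound its memory, and then show that these samples are enough.

\begin{lemma}\label{lem:space}
Algorithm~\ref{alg:estimate} uses $O(\log^2 n)$ bits on every sequence of samples.
\end{lemma}
\begin{proof}
Consider one of the two stacks between samples, and number its calls $1,\dots,d$ from the bottom. Let $t_j$ be the number of samples read so far during call $j$, including its recursive calls. For $j<d$, call $j$ has positive credit, so its recursive calls account for less than half of $t_j$. Thus $t_j\ge2t_{j+1}+1$, which gives $m\ge t_1\ge2^{d-1}-1$. Therefore $d=O(\log n)$. Each entry holds a vertex and a counter that is at most $m\le n^2$.
\end{proof}

The following theorem is proved in Section~\ref{sec:correctness}.

\begin{theorem}\label{thm:weights}
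The weights~\eqref{eq:x} satisfy $\MM(G)/8\le|x|\le4\,\MM(G)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Since the samples are independent, we may give each round its own infinite stream. Let $Y_r$ be the number of samples that round $r$ needs to finish, capped at $m$. The $Y_r$ are iid, and are distributed as $\min(1+2\min(L_u,L_v),\,m)$ for a uniform edge $\{u,v\}$. This quantity is between $1$ and $3$ times $\min(L_u,L_v,m)$, whose mean is $|x|$. By Theorem~\ref{thm:weights}, $\mu=\ee{Y_1}$ satisfies
\[
\MM(G)/8\le\mu\le12\,\MM(G).
\]

The final value of $R$ is the first index with $Y_1+\dots+Y_R\ge m$, and this sum is less than $2m$. The event $R\ge r$ depends only on $Y_1,\dots,Y_{r-1}$, so (as in Wald's identity)
\[
\mu\,\ee{R}=\sum_{r\ge1}\ee{Y_r\,\ind{R\ge r}}=\ee{Y_1+\dots+Y_R}\le2m.
\]
Markov's inequality gives $\prob{R\ge20m/\mu}\le1/10$. With $r=\lfloor m/(10\mu)\rfloor$, it also gives
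\[
\prob{R\le m/(10\mu)}=\prob{Y_1+\dots+Y_r\ge m}\le r\mu/m\le1/10.
\]
Hence $\mu/20<m/R<10\mu$ with probability at least $4/5$. The memory bound is Lemma~\ref{lem:space}.
\end{proof}

\section{Correctness of Algorithm~\ref{alg:estimate} (proof of Theorem~\ref{thm:weights})}\label{sec:correctness}

\subsection{Lifetimes as Hitting Times}

Fix a vertex $v$. By independence of the samples, we may give each call made directly by $\Explore(v)$ its own infinite stream. Let $X_i$ be the number of samples that the call triggered by the $i$-th own sample of $v$ would read if it were not aborted, with $X_i=0$ if no call is triggered. Each neighbor of $v$ is drawn with probability $1/m$. So $X_1,X_2,\dots$ are iid, and
\begin{equation}\label{eq:X}
\prob{X_i\ge t}=\frac1m\sum_{u\in N(v)}\prob{L_u\ge t}\qquad\text{for all }t\ge1.
\end{equation}
As long as $v$ has not halted, its credit after dealing with its $i$-th own sample is $i-(X_1+\dots+X_i)$. The total number of own samples of $v$ is therefore
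\[
T_v=\min\{i\ge1: X_1+\dots+X_i\ge i\},
\]
where $\min\emptyset=\infty$. When $v$ halts its credit is exactly zero, so its recursive calls have read exactly $T_v$ samples. Thus $L_v=2T_v$, and this also holds if $v$ never halts.

\subsection{Constructing a Fractional Matching}

\begin{lemma}\label{lem:packing}
Every vertex $v$ has $x(v)\le2$.
\end{lemma}
\begin{proof}
If $T_v\ge i$ and $X_i\ge i$, then $T_v=i$. These two events are independent, since the first depends only on $X_1,\dots,X_{i-1}$. Summing over $i$, and using~\eqref{eq:X} and $L_u\ge T_u$, we get
\[
1\ge\sum_{i\ge1}\prob{T_v\ge i}\prob{X_i\ge i}
\ge\frac1m\sum_{u\in N(v)}\sum_{i\ge1}\prob{T_v\ge i}\prob{T_u\ge i}
=\frac1m\sum_{u\in N(v)}\ee{\min(T_u,T_v)}\ge\frac{x(v)}2.\qedhere
\]
\end{proof}

\subsection{Constructing a Vertex Cover}

\begin{lemma}\label{lem:cover}
Every edge has an endpoint of load at least $1/4$.
\end{lemma}
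\begin{proof}
If both endpoints have lifetime greater than $m$ with probability at least $1/2$, then the edge itself has weight at least $1/4$. Otherwise some endpoint $v$ has $\prob{L_v\le m}\ge1/2$. Let $t\le m$ be the least positive integer with $\prob{L_v\le t}\ge1/2$. By minimality, $\prob{L_v\ge t}\ge1/2$ as well. By Lemma~\ref{lem:ballot} and~\eqref{eq:X},
\[
\frac12\le\prob{L_v\le t}\le\prob{T_v\le t}\le\ee{\min(X_1,t)}=\frac1m\sum_{u\in N(v)}\ee{\min(L_u,t)}.
\]
When $L_v\ge t$ we have $\min(L_u,L_v,m)\ge\min(L_u,t)$. Since $L_u$ and $L_v$ are independent,
\[
x(v)\ge\prob{L_v\ge t}\cdot\frac1m\sum_{u\in N(v)}\ee{\min(L_u,t)}\ge\frac14.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weights}]
There is a vertex cover with $2\,\MM(G)$ vertices, and each has load at most $2$ by Lemma~\ref{lem:packing}. Hence $|x|\le4\,\MM(G)$. By Lemma~\ref{lem:cover}, the vertices of load at least $1/4$ form a vertex cover, so there are at least $\MM(G)$ of them. Hence $2|x|\ge\MM(G)/4$.
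\end{proof}

\section{Lower Bound on the Number of Sampled Edges}\label{sec:lower}

\subsection{Overview}

We construct two random gadgets, both unions of stars, that have very different numbers of stars but cannot be told apart from $k$ edges. A hard instance consists of many independent gadgets of one kind, together with a small dense graph that brings the number of edges up to $m$. With few samples, no gadget is likely to be hit more than $k$ times.

\subsection{Constructing Star Forests with Identical $k$-Edge Statistics}

\begin{lemma}[cf.~\cite{RRSS09}]\label{lem:moments}
For all integers $B\ge3$ and $k\ge1$ there are a positive integer $q\le2B^{k^2}$ and vectors $a,b\in\mathbb Z_{\ge0}^q$, each with sum $q$, such that
\begin{enumerate}
\item[(i)] $\sum_c a_c^j=\sum_c b_c^j$ for $j=1,\dots,k$;
\item[(ii)] $a$ has at least $q/2$ nonzero entries, and $b$ has at most $q/B$.
\end{enumerate}
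\end{lemma}
\begin{proof}
Expand
\[
P(z)=\prod_{j=1}^k(B^j-z)=\sum_{i=0}^k(-1)^iw_iz^i.
\]
The $w_i$ are positive integers, and $w_0=B^{k(k+1)/2}\le B^{k^2}$. For each $i$, put $w_i$ entries equal to $B^i$ into $a$ if $i$ is even, and into $b$ if $i$ is odd. The two sides of~(i) then differ by $P(B^j)=0$. Let $q$ be the common sum of $a$ and $b$, and pad both with zeros to length $q$.

Every nonzero entry of $b$ is at least $B$, so there are at most $q/B$ of them. The vector $a$ has at least $w_0$ nonzero entries, and
\[
2q=\sum_iw_iB^i=P(-B)=w_0\prod_{j=0}^{k-1}(1+B^{-j})\le2w_0\,e^{1/(B-1)}\le4w_0.
\]
Thus $w_0\ge q/2$ and $q\le2B^{k^2}$.
\end{proof}

For example, $B=3$ and $k=2$ give $P(z)=27-12z+z^2$. This compares $27$ single edges and one star of size $9$ with $12$ stars of size $3$.

An \emph{$a$-gadget} is the following random graph on $q$ \emph{leaves} and $q$ \emph{centers}, the latter numbered $1,\dots,q$. Choose a uniform permutation $\pi$ of the centers. Then join each leaf to one center, uniformly among all assignments that give each center $c$ exactly $a_{\pi(c)}$ leaves. The gadget has $q$ edges, and its matching size is the number of nonzero entries of $a$. We define $b$-gadgets in the same way.

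\begin{lemma}\label{lem:gadget}
For any $j\le k$ distinct leaves, the centers joined to them have the same joint distribution in an $a$-gadget and in a $b$-gadget.
\end{lemma}
\begin{proof}
Prescribe a center for each of the $j$ leaves, and let $h_c$ be the number of times that $c$ is prescribed. Write $(y)_h=y(y-1)\cdots(y-h+1)$. An $a$-gadget agrees with the prescription with probability
\[
\frac1{q!\,(q)_j}\sum_\pi\prod_{c=1}^q\bigl(a_{\pi(c)}\bigr)_{h_c}.
\]
This is a symmetric polynomial of degree at most $k$ in $a_1,\dots,a_q$, and the same polynomial gives the probability for $b$. By Newton's identities it is a function of the first $k$ power sums, which agree by Lemma~\ref{lem:moments}(i).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(b)}

Set
\[
B=\lceil6C^2\rceil,\qquad \gamma=(2B+4)^{-2},\qquad k=\lfloor(\ln m)^{1/3}\rfloor,\qquad \epsilon(m)=\frac{3+\ln B}k,
\]
and take $q,a,b$ from Lemma~\ref{lem:moments}. Since $k^2\le(\ln m)/k$, we have $q\le m^{(1+\ln B)/k}$. We assume throughout that $m$ is large in terms of $C$; in particular $q\le\sqrt m$.

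\paragraph{Defining distributions $\DYes$ and $\DNo$.}
Let $r=\lceil B\sqrt m/q\rceil$, so that $B\sqrt m\le rq\le(B+1)\sqrt m\le m$. Fix any graph $F$ with $m-rq$ edges on $\lfloor2\sqrt m\rfloor$ vertices. A graph from $\DYes$ is the disjoint union of $F$ and $r$ independent $a$-gadgets. A graph from $\DNo$ has $b$-gadgets instead, on the same fixed sets of leaves and centers. Both have exactly $m$ edges and use at most $(2B+4)\sqrt m\le n$ vertices. The remaining vertices are isolated.

By Lemma~\ref{lem:moments}(ii), the matching size is at least $rq/2\ge3C^2\sqrt m$ under $\DYes$, and at most $rq/B+\sqrt m<3\sqrt m$ under $\DNo$. So a $C$-approximation is at least $3C\sqrt m$ in the first case, and less than $3C\sqrt m$ in the second.

\paragraph{Bounding the total variation distance.}
Name each gadget edge by its leaf, and each edge of $F$ by itself. The set of $m$ names is the same for all graphs in both distributions. To draw $s=\lfloor m^{1-\epsilon(m)}\rfloor$ samples, we may first draw $s$ uniform names, independently of the graph, and then reveal the centers joined to the named leaves.

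Call a sequence of names \emph{bad} if more than $k$ of its terms belong to one gadget. Conditioned on any sequence that is not bad, the samples have the same distribution under $\DYes$ and $\DNo$, by Lemma~\ref{lem:gadget} and the independence of the gadgets. Since $sq/m\le m^{-2/k}$, the sequence is bad with probability at most
\[
r\binom s{k+1}\Bigl(\frac qm\Bigr)^{k+1}\le m\Bigl(\frac{sq}m\Bigr)^{k+1}\le\frac1m.
\]
The two sample streams are therefore within total variation distance $1/m$.

Suppose that an algorithm using at most $s$ samples returns a $C$-approximation with probability at least $p$ on every graph with $n$ vertices and $m$ edges. Its output is at least $3C\sqrt m$ with probability at least $p$ under $\DYes$, and with probability at most $1-p$ under $\DNo$. Hence $2p-1\le1/m$, which proves the theorem.\qed

\begin{remark}
The constant $\gamma$ has to depend on $C$. We always have $m/(2n)\le\MM(G)\le n/2$, so for $m\ge n^2/C$ the number $n/2$ is a $C$-approximation that needs no samples.
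\end{remark}

\begin{thebibliography}{KMNT20}

\bibitem[FHM26]{FHM26}
A.~Farhadi, M.~Hajiaghayi, and M.~Monemizadeh.
Constant-factor matching-size estimation in random-order streams.
arXiv:2611.21294, 2026.

\bibitem[Gar65]{Gar65}
A.~M. Garsia.
A simple proof of E.~Hopf's maximal ergodic theorem.
\emph{Journal of Mathematics and Mechanics}, 14:381--382, 1965.

\bibitem[KKS14]{KKS14}
M.~Kapralov, S.~Khanna, and M.~Sudan.
Approximating matching size from random streams.
In \emph{SODA}, 2014.

\bibitem[KMNT20]{KMNT20}
M.~Kapralov, S.~Mitrovi\'c, A.~Norouzi-Fard, and J.~Tardos.
Space efficient approximation to maximum matching size from uniform edge samples.
In \emph{SODA}, 2020. arXiv:1907.05725.

\bibitem[NO08]{NO08}
H.~N. Nguyen and K.~Onak.
Constant-time approximation algorithms via local improvements.
In \emph{FOCS}, 2008.

\bibitem[RRSS09]{RRSS09}
S.~Raskhodnikova, D.~Ron, A.~Shpilka, and A.~Smith.
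Strong lower bounds for approximating distribution support size and the distinct elements problem.
\emph{SIAM Journal on Computing}, 39(3):813--842, 2009. Preliminary version in \emph{FOCS}, 2007.

\bibitem[Tak67]{Tak67}
L.~Tak\'acs.
On combinatorial methods in the theory of stochastic processes.
In \emph{Proceedings of the Fifth Berkeley Symposium on Mathematical Statistics and Probability}, Vol.~II, Part~1. University of California Press, 1967.

\bibitem[YYI09]{YYI09}
Y.~Yoshida, M.~Yamamoto, and H.~Ito.
An improved constant-time approximation algorithm for maximum matchings.
In \emph{STOC}, 2009.

\end{thebibliography}

\appendix
\section{Proof of Lemma~\ref{lem:ballot}}\label{app:ballot}

Replacing each $X_i$ by $\min(X_i,t)$ does not change the event, so assume $X_i\le t$. Let
\[
Q=\max_{1\le i\le t}\,(X_1+\dots+X_i-i+1),
\]
and let $Q'$ be the same expression for the sequence $X_2,X_3,\dots$. Then $Q$ and $Q'$ are bounded nonnegative integers with the same distribution, and the event in the lemma is $Q\ge1$. In the maximum defining $Q$, the term $i=1$ equals $X_1$, and every other term is at most $X_1+Q'-1$. Hence
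\[
Q\le X_1+\max(Q'-1,0)=X_1+Q'-\ind{Q'\ge1}.
\]
Taking expectations and cancelling $\ee{Q}=\ee{Q'}$ gives $\prob{Q\ge1}\le\ee{X_1}$.\qed

\end{document}
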